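\documentclass[aps,prd,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Rotating Black Holes and Horizon Adapted Coordinate Systems
with Diagonal Spatial Metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Kerr metric has a diagonal spatial part in Boyer-Lindquist
coordinates, which are singular at the horizon. The horizon adapted
coordinates used in accretion studies remove the singularity, but give up
the diagonal form. We show that both properties can be had together. For
every spin, the extremal one included, we construct explicit coordinates in
which the metric is manifestly stationary and axisymmetric, is regular
across the horizon, and has spacelike slices with a diagonal three-metric.
The four-metric has two off-diagonal components, the smallest number
possible. We find all slicings of this kind. They depend on one free
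positive function of one variable, and reduce without rotation to the
Schwarzschild family of Papadopoulos and Font. We also prove, with no
expansion in the spin and no asymptotic condition, that no axisymmetric
slice transverse to the time translations is conformally flat near a point
of the axis. We give the hydrodynamic fluxes and exact accretion flows in
the new coordinates, and extend the existence result to other rotating
black holes.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Computations of matter flows onto a black hole are best carried out on a
grid that extends inside the event horizon. Papadopoulos and
Font~\cite{PF} singled out three properties which make a coordinate system
suitable for this purpose: the metric should be {\em regular} at the
horizon, the slices should be {\em spacelike}, and the metric components
should be {\em independent of time}. They called such systems {\em horizon
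adapted}. The simplest rotating example, the spherical Kerr-Schild system,
has become the standard choice for accretion simulations~\cite{FIP,MG}, and
has been carried over to non-Kerr metrics~\cite{Koch,MR}.

For a non-rotating hole of mass $M$ (in geometrized units),
Ref.~\cite{PF} obtained the family
\begin{equation}
ds^2=-A\,dT^2+2\sqrt{1-GA}\;dT\,dr+G\,dr^2
+r^2(d\theta^2+\sin^2\theta\,d\phi^2),\qquad A=1-\frac{2M}{r},
\label{PFfamily}
\end{equation}
which has a diagonal three-metric and a free positive function $G(r)$. The
outcome for a rotating hole was weaker on both counts. The three-metric
acquired an $r\phi$ component, and the free function was replaced by an
integer $k$. In fact only the members $k=0,1$ of that list are generated by
a change of coordinates. For $k\ge2$ the proposed difference of the time
differentials is $dr$ times a function that depends on $\theta$, through
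$\sum_{j<k}[2Mr/(r^2+a^2\cos^2\theta)]^j$, and so it is not exact.

Many other stationary forms of the Kerr metric that penetrate the horizon
are now available. They include the harmonic slicing of Cook and
Scheel~\cite{CS}, the unit-lapse forms of Doran~\cite{Doran} and
Nat\'ario~\cite{Nat}, and the trumpet slices of Dennison, Baumgarte and
Montero~\cite{DBM}. None has a diagonal three-metric. Any Riemannian
three-metric can be diagonalized locally~\cite{DY}, but that theorem gives
neither global coordinates nor manifest axial symmetry. The question was
taken up by Baines, Berry, Simpson and Visser~\cite{BBSV}, in the work
closest to ours. They showed that the three-metric of Doran's unit-lapse
slicing cannot be diagonalized with the axial symmetry kept manifest.
Visser and Liberati~\cite{VL} subsequently proposed a non-diagonal,
unimodular three-metric with unit lapse as the nearest attainable analogue
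of the Painlev\'e-Gullstrand form.

The results on conformally flat slices are also negative. Garat and
Price~\cite{GP} and De Felice et al.~\cite{DLMO} excluded axisymmetric
slices that can be expanded in the spin about a spherical one. Valiente
Kroon~\cite{VK} and Duarte and Hilditch~\cite{DH} excluded slices with
prescribed behavior at spatial infinity.

We show here that the whole family~(\ref{PFfamily}), with its diagonal
three-metric and its free function, has a rotating counterpart. The
slicings listed above all add a function of $r$ to the Boyer-Lindquist
time. What must be added instead is a function of the {\em frame dragging
frequency} $\omega$. This can regularize the horizon because $\omega$ and
the surface gravity are both constant there~\cite{BCH}. The main difficulty
is to keep the slices spacelike at all latitudes. It is resolved by a
monotonicity property of the Kerr metric, by which such a slice is
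spacelike everywhere as soon as it is spacelike on the equator.

The two functions from which we build the spatial coordinates are known.
The surfaces of constant $\omega$ were studied by Frolov and
Frolov~\cite{FF}. Their orthogonal trajectories are labeled by the twist
potential of the axial Killing vector, familiar from the black hole
uniqueness theorems~\cite{Carter,Dain}. Also, the $a^2\cos^2\theta$ term in
the perturbative slices of Ref.~\cite{DLMO} agrees with the expansion of a
function of $\omega$. To our knowledge the coordinate systems below, and
their classification, have not appeared before.

In section~\ref{sec:hacs} we present the coordinates, establish their
properties, and prove that the family is complete.
Section~\ref{sec:limits} shows that three natural further simplifications
are impossible. The hydrodynamic equations are discussed in
section~\ref{sec:hydro}, and exact accretion flows in
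section~\ref{sec:exact}. Two algebraic identities, and the extension to
other black holes, are derived in the Appendices. All results are analytic.

\section{Horizon adapted coordinate systems}
\label{sec:hacs}

We write the Kerr metric with $0<a\le M$ in Boyer-Lindquist coordinates as
\begin{equation}
ds^2=-N^2dt^2+X(d\phi-\omega\,dt)^2
+\rho^2\left(\frac{dr^2}{\Delta}+d\theta^2\right).
\label{BL}
\end{equation}
Here $\mu=\cos\theta$, $\rho^2=r^2+a^2\mu^2$,
$\Delta=r^2-2Mr+a^2=(r-r_+)(r-r_-)$, and
\begin{equation}
N^2=\frac{\rho^2\Delta}{rP},\qquad X=\frac{rP\sin^2\theta}{\rho^2},\qquad
\omega=\frac{2Ma}{P}.
\end{equation}
The function $P=[(r^2+a^2)^2-a^2\Delta\sin^2\theta]/r$ has the two useful
forms
\begin{equation}
P=P_0(r)+\frac{a^2\mu^2\Delta}{r}=2M(r^2+a^2)+\frac{\rho^2\Delta}{r},
\qquad P_0(r)=r^3+a^2r+2Ma^2 .
\label{P}
\end{equation}
Regularity always refers to the ingoing Kerr coordinates
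$(v,r,\theta,\psi)$, with $dv=dt+(r^2+a^2)dr/\Delta$ and
$d\psi=d\phi+a\,dr/\Delta$. By a horizon adapted system we mean coordinates
$(T,x^1,x^2,\Phi)$ such that $T-v$ and $\Phi-\psi$ are smooth functions of
$(r,\mu)$, the pair $x^1,x^2$ are coordinates on the $(r,\theta)$ plane,
and the slices $T=\mbox{const}$ are spacelike. The metric is then
independent of both $T$ and $\Phi$.

We introduce a radius $R$ and a polar angle $\Theta$ through the cubic
equations
\begin{equation}
P_0(R)=P,\qquad
3\cos\Theta-\cos^3\Theta=Y\equiv3\mu-\mu^3+\frac{a^2\mu(1-\mu^2)^2}{\rho^2},
\label{RTheta}
\end{equation}
whose relevant roots are
\begin{equation}
R=\frac{2a}{\sqrt3}\sinh\left[\frac13\,{\rm arsinh}\,
\frac{3\sqrt3\,(P-2Ma^2)}{2a^3}\right],\qquad
\cos\Theta=2\sin\left[\frac13\arcsin\frac Y2\right].
\end{equation}
Thus $R$ is the equatorial radius of a surface of constant $\omega$, and
$Y$ is a constant multiple of the twist potential. One has $R=r$ on the
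equator and on both horizons.

The coordinates will cover the region
\begin{equation}
{\cal D}=\{r>r_0,\ R>R_0\},\qquad r_0=\frac{a}{\sqrt3},\qquad
P_0(R_0)=\max_\mu P(r_0,\mu).
\end{equation}
We shall see that $R_0=a/\sqrt3\le M/2$ for $a\le\sqrt3M/2$, and that
$R_0<r_-$ for larger spins. Hence ${\cal D}$ always contains the exterior,
the event horizon and part of the interior.

Set $\Delta_R=R^2-2MR+a^2$, and define two functions of $R$ alone,
\begin{equation}
A=\frac{\Delta_R}{R^2},\qquad b=\left(\frac{R^3}{P}\right)^{1/2}.
\end{equation}
Let $G(R)$ and $Z(R)$ be smooth functions that satisfy
\begin{equation}
G>0,\qquad Z^2=1-GA,\qquad Z=1\ \mbox{ wherever }A=0 .
\label{adm}
\end{equation}
For instance, $G$ may be any smooth positive function with $GA<1$, and
$Z=\sqrt{1-GA}$. The new time and azimuth are given by
\begin{equation}
dT=dt+f\,dR,\qquad d\Phi=d\phi+\omega f\,dR,\qquad
f=\frac{Z}{bA}=\frac{Z\sqrt{RP}}{\Delta_R}.
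\label{transf}
\end{equation}
Both differentials are exact, since $\omega$ depends only on $R$. The
metric becomes
\begin{equation}
ds^2=\Psi\left[-b^2A\,dT^2+2bZ\,dT\,dR+(G+E)\,dR^2\right]
+\gamma_{\Theta\Theta}\,d\Theta^2+X(d\Phi-\omega\,dT)^2 .
\label{metric}
\end{equation}
The functions $\Psi$, $E$ and $\gamma_{\Theta\Theta}$ are algebraic and do
not depend on the choice of $G$:
\begin{equation}
\Psi=\frac{\sigma\rho^2}{rR},\qquad
1+AE=\frac{r(3R^2+a^2)^2}{R\,\sigma^2Q},\qquad
\gamma_{\Theta\Theta}=\frac{9\rho^{10}\sin^6\Theta}{r^4Q\sin^6\theta},
\label{coeffs}
\end{equation}
where, with $P_r=\partial P/\partial r$ taken at fixed $\mu$,
\begin{equation}
\sigma=\frac{\Delta}{\Delta_R},\qquad
Q=P_r^2+\frac{4a^4\mu^2(1-\mu^2)\Delta}{r^2},\qquad
P_r=3r^2+a^2+\frac{a^2\mu^2(r^2-a^2)}{r^2}.
\label{Q}
\end{equation}
The $\{3+1\}$ split of~(\ref{metric}) gives the lapse, shift and
three-metric
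\begin{equation}
\alpha^2=\frac{\Psi b^2(1+AE)}{G+E},\qquad
\beta^i=\left(\frac{bZ}{G+E},\,0,\,-\omega\right),\qquad
\gamma_{ij}={\rm diag}\big(\Psi(G+E),\ \gamma_{\Theta\Theta},\ X\big).
\label{split}
\end{equation}
On the equator $\Psi=1$ and $E=0$, so that $G$ is the value of
$\gamma_{RR}$ there. For $a=0$ one has $R=r$, $\Theta=\theta$, $\Psi=b=1$
and $E=0$ everywhere, and~(\ref{metric}) reduces to~(\ref{PFfamily}).

Our main result consists of the following two statements.

{\em (i) For every $0<a\le M$ and every pair $G,Z$ obeying~(\ref{adm}),
the functions $(T,R,\Theta,\Phi)$ form a horizon adapted coordinate system
on all of ${\cal D}$, with the diagonal three-metric~(\ref{split}). The
only coordinate singularity is the usual one of polar angles on the axis.}

{\em (ii) Conversely, consider a horizon adapted system with diagonal
three-metric on a shell $R_1<R<R_2$ of ${\cal D}$ that contains the event
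horizon. Its time and azimuth are given by~(\ref{transf}) for exactly one
pair $G,Z$ obeying~(\ref{adm}). It differs from the system in (i) at most
by the choice of orthogonal coordinates on the surfaces of constant $T$
and $\Phi$.}

We establish these properties in turn.

{\em The radial coordinate.} Eq.~(\ref{Q}) can be rearranged as
\begin{equation}
r^2P_r=(1-\mu^2)\,r^2(3r^2+a^2)+\mu^2(r^2+a^2)(3r^2-a^2),
\end{equation}
which is positive for $r>r_0$. At each $\mu$, therefore, $P$ and $R$
increase with $r$, and they do so without bound. It follows that $(R,\mu)$
are smooth coordinates on ${\cal D}$, and that each surface
$R=\mbox{const}>R_0$ is a complete sphere.

If $a\le\sqrt3M/2$ then $\Delta(r_0)\le0$, and~(\ref{P}) gives $R_0=r_0$.
For larger spins $r_0<r_-$, so that $P(r_0,\mu)<P(r_-,\mu)=P_0(r_-)$, and
$r_0<R_0<r_-$.

The first of Eqs.~(\ref{RTheta}) factorizes as
\begin{equation}
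R-r=\delta\,\Delta,\qquad \delta=\frac{a^2\mu^2}{rw},\qquad
w=R^2+Rr+r^2+a^2 .
\label{delta}
\end{equation}
The two ratios
\begin{equation}
\frac{R-r_\pm}{r-r_\pm}=1+\delta\,(r-r_\mp)
\label{ratios}
\end{equation}
are therefore smooth. They are also positive. If $r_\pm>r_0$, this holds
because $R$ has a positive $r$ derivative and equals $r_\pm$ at $r=r_\pm$.
If $r_-\le r_0$, it holds because both $r$ and $R$ exceed $r_-$. The
product of the two ratios is
\begin{equation}
\sigma^{-1}=1+\delta\,(R+r-2M).
\label{sigma}
\end{equation}
Hence $\sigma$ and $\Psi$ are smooth and positive in ${\cal D}$, and
$\Delta$ and $\Delta_R$ have the same sign.

{\em The monotonicity property.} We need to know that $Q>0$, which is not
evident between the horizons, and that $E$ is smooth and non-negative. Both
facts follow from the variation of $L=\Delta^2Q/r$ along a sphere of
constant $R$. With $c=\mu^2$, the computation in
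Appendix~\ref{app:algebra} gives
\begin{equation}
\left.\frac{\partial L}{\partial c}\right|_R
=-\frac{3a^2\Delta^3B}{r^7P_r},
\label{mono}
\end{equation}
where
\begin{equation}
B=r^4(3r^2+a^2)(5r^2-a^2)+2a^2c\,r^2(7r^4+2a^2r^2-a^4)
-a^4c^2(r^2-a^2)^2 .
\label{B}
\end{equation}
The polynomial $B$ is concave in $c$. For $r>r_0$ it is positive at $c=0$,
and also at $c=1$, where it equals
$(3r^2-a^2)(r^2+a^2)(5r^4+2a^2r^2+a^4)$. Thus $B>0$ throughout ${\cal D}$.

We divide~(\ref{mono}) by $\Delta_R^2$ and integrate from the equator at
fixed $R$. This gives
\begin{equation}
\frac{\sigma^2Q}{r}=\frac{(3R^2+a^2)^2}{R}-\Delta_R\,I,\qquad
I=\int_0^{\mu^2}\frac{3a^2\sigma^3B}{r^7P_r}\,dc\ \ge0 .
\label{I}
\end{equation}
The function $I$ is smooth, and the identity extends to the horizons by
continuity. Where $\Delta\ge0$ we have $Q\ge P_r^2>0$. Where $\Delta<0$ the
right side of the identity is positive, so again $Q>0$. Comparison
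with~(\ref{coeffs}) now shows that
\begin{equation}
E=\frac{rR^2I}{\sigma^2Q}\ge0
\label{Epos}
\end{equation}
is smooth in ${\cal D}$, and that $1+AE>0$. An algebraic expression for $E$
with no vanishing denominator is given in Eq.~(\ref{Ereg}).

{\em The polar coordinate.} Differentiation of~(\ref{P})
and~(\ref{RTheta}) yields
\begin{equation}
P_\mu=\frac{2a^2\mu\Delta}{r},\qquad
Y_r=-\frac{2a^2r\mu(1-\mu^2)^2}{\rho^4},\qquad
Y_\mu=\frac{r^2(1-\mu^2)P_r}{\rho^4}.
\label{derivs}
\end{equation}
Along a sphere of constant $R$ we then have, for $|\mu|<1$,
\begin{equation}
\left.\frac{\partial Y}{\partial\mu}\right|_R
=Y_\mu-\frac{Y_rP_\mu}{P_r}=\frac{r^2(1-\mu^2)Q}{\rho^4P_r}>0 .
\end{equation}
So $Y$ increases from $-2$ to $2$, and $\Theta$ covers $[0,\pi]$ exactly
once. Near the pole $\mu=1$ we write the definition of $\Theta$ as
\begin{equation}
(1-\cos\Theta)^2(2+\cos\Theta)
=(1-\mu)^2\left[2+\mu-\frac{a^2\mu(1+\mu)^2}{\rho^2}\right].
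\end{equation}
At the pole the bracket equals $(3r^2-a^2)/(r^2+a^2)>0$. After taking
square roots, the implicit function theorem shows that
$(1-\cos\Theta)/(1-\mu)$ is a smooth positive function of $(r,\mu)$. The
other pole follows by reflection. Hence $\sin\Theta/\sin\theta$ is smooth
and positive, and replacing $\theta$ by $\Theta$ is a diffeomorphism of
each sphere, poles included.

{\em The form of the metric.} For $\Delta\ne0$, Eqs.~(\ref{derivs}) give
\begin{equation}
\nabla P\cdot\nabla Y=\frac{\Delta P_rY_r+(1-\mu^2)P_\mu Y_\mu}{\rho^2}=0,
\qquad |\nabla P|^2=\frac{\Delta Q}{\rho^2},\qquad
|\nabla Y|^2=\frac{r^4Q\sin^6\theta}{\rho^{10}} .
\label{grads}
\end{equation}
Since $dP=(3R^2+a^2)dR$ and $dY=-3\sin^3\Theta\,d\Theta$, it follows that
\begin{equation}
\rho^2\left(\frac{dr^2}{\Delta}+d\theta^2\right)
=\frac{\Psi(1+AE)}{A}\,dR^2+\gamma_{\Theta\Theta}\,d\Theta^2 .
\end{equation}
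We also have $N^2=\Psi b^2A$, and~(\ref{transf}) implies
$d\phi-\omega\,dt=d\Phi-\omega\,dT$. Substituting $dt=dT-Z\,dR/(bA)$
in~(\ref{BL}), and using $1-Z^2=GA$, we arrive at~(\ref{metric}).

{\em Regularity at the horizons.} Near a zero of $\Delta_R$ we have
$Z-1=-GA/(1+Z)$ and $RP=(R^2+a^2)^2-a^2\Delta_R$. Therefore
$f-(R^2+a^2)/\Delta_R$ is smooth. Up to a smooth function of $R$, then,
$T-v$ equals $r_*(R)-r_*(r)$, where $r_*(r)=\int(r^2+a^2)\,dr/\Delta$.

For $a<M$ this difference is $R-r$ plus a combination of the logarithms of
the ratios~(\ref{ratios}), so it is smooth. For $a=M$ it contains one
further term,
\begin{equation}
\frac{2M^2}{r-M}-\frac{2M^2}{R-M}=2M^2\,\delta\,\frac{r-M}{R-M},
\end{equation}
which is smooth as well. For the azimuth, the second form of $P$
in~(\ref{P}) gives $\omega(r^2+a^2)-a=-a\rho^2\Delta/(rP)$, and hence
\begin{equation}
d(\Phi-\psi)=\omega\,d(T-v)-\frac{a\rho^2}{rP}\,dr .
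\end{equation}
With the integration constants matched across the horizons, $T-v$ and
$\Phi-\psi$ are thus smooth functions of $(r,\mu)$. The new coordinates are
related to the ingoing Kerr ones by a diffeomorphism of ${\cal D}$,
and~(\ref{metric}) holds on the horizons by continuity.

Finally, $\Psi$, $1+AE$ and $G+E$ are positive, so that
$|\nabla T|^2=-1/\alpha^2<0$. The slices are spacelike, and (i) is proved.

{\em Completeness of the family.} In any horizon adapted system
$\partial_\Phi=\partial_\phi$ and $g_{T\Phi}=-\omega X$. The covector
associated with $\partial_\phi$ is $X(d\phi-\omega\,dt)$. The conditions
$\gamma_{1\Phi}=\gamma_{2\Phi}=0$ are therefore equivalent, away from the
horizons, to $d\Phi-\omega\,dT=d\phi-\omega\,dt$. This relation and its
exterior derivative read
\begin{equation}
d(\Phi-\phi)=\omega\,d(T-t),\qquad d\omega\wedge d(T-t)=0 .
\label{twistfree}
\end{equation}
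Now $d\omega\ne0$, and the level sets of $\omega$ are connected. So $T-t$
is a function of $R$ in each region between horizons, and $dT$, $d\Phi$
have the form~(\ref{transf}) for some $f(R)$.

Restricting the smooth function $T-v$ to the equator, we see that
$f-(R^2+a^2)/\Delta_R$ is smooth. Hence $Z=f\Delta_R/\sqrt{RP}$ is smooth
and equals one where $A=0$. The substitution made above shows that
$G=(1-Z^2)/A$ is the squared length of $\partial_R$ on the equator. This
vector is smooth, non-zero and tangent to a spacelike slice, so $G$ extends
smoothly across the horizons and is positive. This proves (ii).

Eq.~(\ref{twistfree}) also explains the earlier findings. Since
$d\omega\wedge dr\ne0$ on a dense set, no slicing $T=t+F(r)$ with
non-constant $F$ admits a diagonal, manifestly axisymmetric three-metric.

Two members of the family are particularly simple. The first is
\begin{equation}
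G=b^2\left(1+\frac{2M}{R}\right),\qquad Z=\frac{2Mb}{R},\qquad
dT=dt+\frac{2MR}{\Delta_R}\,dR ,
\label{EFmember}
\end{equation}
for which~(\ref{adm}) follows from $P-4M^2R=(R+2M)\Delta_R$. This is the
Kerr-Schild time transformation with $r$ replaced by $R$, and it gives the
Eddington-Finkelstein metric when $a=0$. The second is
\begin{equation}
G=b^2,\qquad Z=\sqrt{\frac{2M(R^2+a^2)}{P}},\qquad
dT=dt+\frac{\sqrt{2MR(R^2+a^2)}}{\Delta_R}\,dR .
\label{PGmember}
\end{equation}
It is related in the same way to Doran's time. It has unit lapse on the
equator, and gives the Painlev\'e-Gullstrand metric when $a=0$.

\section{Limits to further simplification}
\label{sec:limits}

The metric~(\ref{metric}) has the two off-diagonal components $g_{TR}$ and
$g_{T\Phi}$, against three in the Kerr-Schild and Doran forms. {\em No
horizon adapted system has fewer.} Indeed, $g_{T\Phi}=-\omega X$ is always
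present. If it were the only one, the determinant of the metric would
contain the factor $g_{TT}g_{\Phi\Phi}-g_{T\Phi}^2=-\Delta\sin^2\theta$,
and would vanish on the horizon.

One may still hope to use the free function to obtain a constant lapse or
conformally flat slices, as is possible when $a=0$. Both fail, even
locally, and for the same algebraic reason.

Consider a slicing $T=t+F(P)$ on a small open set with $r>0$, away from the
axis, the equator and the horizons. Put $u(P)=F'(P)^2$. On this set we may
use $(r,P)$ as coordinates, and by~(\ref{P})
\begin{equation}
c=\mu^2=\frac{r\,[P-P_0(r)]}{a^2\Delta},\qquad
\rho^2=\frac{r\,[P-2M(r^2+a^2)]}{\Delta}.
\end{equation}
At fixed $P$ these are rational functions of $r$. A rational identity that
holds on an interval of $r$ holds for all complex $r$ at which its terms
are finite. We may therefore evaluate such an identity at the two zeros of
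$\rho^2$,
\begin{equation}
r=\pm r_1,\qquad r_1^2=\frac{P}{2M}-a^2 ,
\end{equation}
although these are not points of the slice. No analyticity of $F$ is
needed, since $u$ and its derivatives are just numbers at fixed $P$.

We fix a value of $P$ different from $2Ma^2$ and $4M^2r_\pm$. Then $r$,
$\Delta$, $c=-r^2/a^2$ and $1-c=P/(2Ma^2)$ are all non-zero at both points.
There Eq.~(\ref{Q}) gives $P_r=2(r^2+a^2)$ and
\begin{equation}
Q=4(r^2+a^2)(r^2+a^2-\Delta)=4rP .
\label{Qring}
\end{equation}
Moreover $\Delta(-r_1)^2-\Delta(r_1)^2=4Pr_1\ne0$. Consequently the
equation
\begin{equation}
4u\Delta^2=1
\label{obstruction}
\end{equation}
{\em cannot hold at both points}.

{\em In a stationary, manifestly axisymmetric system with diagonal
three-metric, the lapse is not constant on any open set.}
By~(\ref{twistfree}) the slicing is locally of the form just considered.
From~(\ref{grads}), $\alpha^{-2}=N^{-2}-u|\nabla P|^2$ can be written as
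\begin{equation}
\rho^2\Delta\,\alpha^{-2}=rP-u\Delta^2Q .
\end{equation}
If $\alpha$ were constant, or even a function of $P$ alone, this would be a
rational identity in $r$. At $r=\pm r_1$ it reduces to~(\ref{obstruction}),
a contradiction. This extends the result of Ref.~\cite{BBSV} from Doran's
slicing to all stationary axisymmetric slicings with constant lapse.

{\em Let $\Sigma$ be a smooth axisymmetric spacelike hypersurface in the
region $r>0$, transverse to $\partial_t$. Then no neighborhood of a point
of the axis is conformally flat in $\Sigma$.} Here we do not assume a
diagonal metric. Transversality holds for the slices of any stationary
coordinate system, and it is automatic at axis points with $r\ge r_+$.

Suppose the contrary, and take conformally Cartesian coordinates ${\bf x}$
centered at the point. The field $\partial_\phi$ is a conformal Killing
vector of flat space. It vanishes at the origin, where its linear part is a
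rotation. By Liouville's classification it has the form
\begin{equation}
\boldsymbol\xi={\bf e}\times{\bf x}+2({\bf k}\cdot{\bf x})\,{\bf x}
-|{\bf x}|^2{\bf k},\qquad |{\bf e}|=1 .
\end{equation}
It vanishes along the axis, which is a curve
${\bf x}=s\,{\bf e}+O(s^2)$. The terms of order $s^2$ in
${\bf e}\cdot\boldsymbol\xi=0$ give ${\bf e}\cdot{\bf k}=0$. Since
${\rm curl}\,\boldsymbol\xi=2{\bf e}+4{\bf k}\times{\bf x}$, we find
\begin{equation}
\boldsymbol\xi\cdot{\rm curl}\,\boldsymbol\xi
=2|{\bf x}|^2\,{\bf e}\cdot{\bf k}=0 .
\end{equation}
Thus $\partial_\phi$ is orthogonal to a family of surfaces in $\Sigma$. The
Frobenius condition for $d\phi-\omega\,dt$ then gives $d\omega\wedge dt=0$
on $\Sigma$. On a suitable small open set, therefore, $\Sigma$ is a slice
$t+F(P)=0$ of the kind considered above.

With $d\Phi=d\phi+\omega F'dP$, the metric of this slice is
$X(\rho^4\hat q+d\Phi^2)$, where
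\begin{equation}
\hat q=\frac{1}{rP(1-c)}\left[\frac{dr^2}{\Delta}+\frac{dc^2}{4c(1-c)}
-\frac{u\Delta}{rP}\,dP^2\right].
\label{qhat}
\end{equation}
A product $q+d\Phi^2$ has Schouten tensor $\frac12K(q-d\Phi^2)$, where $K$
is the Gauss curvature of $q$. Its Cotton tensor vanishes only if $K$ is
constant. For $q=\rho^4\hat q$, the conformal transformation law of the
curvature reads
\begin{equation}
K\rho^8=\hat K\rho^4-\rho^2\,\hat\nabla^2\rho^2+|\hat\nabla\rho^2|^2 .
\label{gauss}
\end{equation}
We multiply this by $(\det\hat q)^2$, in the coordinates $(r,P)$. Each term
becomes a polynomial in $\rho^2$, the components of $\hat q$ and their
derivatives. All of these are rational in $r$ and finite at $r=\pm r_1$. At
those points only the last term survives, and it gives
\begin{equation}
(\det\hat q)\;\hat q(\ell,\ell)=0,\qquad
\ell=(\partial_P\rho^2)\,\partial_r-(\partial_r\rho^2)\,\partial_P .
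\label{alternative}
\end{equation}

The first factor is a non-zero multiple of $1-u\Delta^2Q/(rP)$, which
equals $1-4u\Delta^2$ by~(\ref{Qring}). In the second factor,
$\ell^r=r/\Delta\ne0$, and $\ell$ is tangent to the curve $\rho^2=0$. Along
that curve $dc=-2r\,dr/a^2$ and $dP=4Mr\,dr$, so the bracket
in~(\ref{qhat}) becomes
\begin{equation}
\left[\frac1\Delta-\frac{1}{r^2+a^2}-\frac{16M^2r\,u\Delta}{P}\right]dr^2
=\frac{4M^2r}{P\Delta}\,(1-4u\Delta^2)\,dr^2 .
\end{equation}
Whichever factor of~(\ref{alternative}) vanishes, we
obtain~(\ref{obstruction}) at both points. This contradiction completes the
proof.

\section{Relativistic hydrodynamics}
\label{sec:hydro}

We use the conservative formulation of Banyuls et al.~\cite{Banyuls}. Let
$n$ be the rest-mass density, $p$ the pressure, $h$ the specific enthalpy,
$v^i$ the Eulerian velocity and $W$ the Lorentz factor. The evolved
variables are $D=nW$, $S_i=nhW^2v_i$ and $\tau=nhW^2-p-D$.

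Because the three-metric is diagonal, the rescaled components
$\hat v_i=v_i/\sqrt{\gamma_{ii}}$ and $\hat S_i=S_i/\sqrt{\gamma_{ii}}$
refer to an orthonormal frame, which is aligned with all three families of
cell faces at once. The state ${\bf U}=(D,\hat S_j,\tau)$ has its special
relativistic form. The flux of $\sqrt\gamma\,{\bf U}$ through a face
$x^i=\mbox{const}$ is
\begin{equation}
\sqrt\gamma\left[\frac{\alpha}{\sqrt{\gamma_{ii}}}\,{\bf F}_i
-\beta^i\,{\bf U}\right],\qquad
{\bf F}_i=\big(D\hat v_i,\ \hat S_j\hat v_i+p\,\delta_{ij},\
(\tau+p)\hat v_i\big),
\end{equation}
with no sum over $i$. The flux of $\sqrt\gamma\,S_j$ is recovered on
multiplying the corresponding entry by $\sqrt{\gamma_{jj}}$, and the source
terms are the usual ones. The change to a local frame, by which special
relativistic Riemann solvers are applied in curved spacetime~\cite{Pons},
is thus a rescaling of components. The polar flux has no shift term. The
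azimuthal shift term is a rigid rotation of each grid sphere, since
$\omega$ depends only on $R$.

The extreme radial coordinate speeds allowed by causality are
\begin{equation}
-\beta^R\pm\frac{\alpha}{\sqrt{\gamma_{RR}}}
=\frac{b\left(-Z\pm\sqrt{1+AE}\right)}{G+E}.
\end{equation}
Between the horizons $A<0$. There $Z>1$, by~(\ref{adm}) and continuity,
while $1+AE\le1$. Both speeds are negative. For $a<M$, every sphere with
$\max(R_0,r_-)<R<r_+$ is therefore a pure outflow boundary, for any causal
equation of state and any member of the family. For $a=M$ the horizon
itself, on which the larger speed is zero, can serve as the inner boundary.

\section{Exact solutions}
\label{sec:exact}

Two known accretion flows can be transferred to the new coordinates as
tests. Both have
\begin{equation}
h\,u_\nu dx^\nu=-dt-\frac{V(r)}{\Delta}\,dr,\qquad
h^2=\frac{rP-V^2}{\rho^2\Delta},\qquad n\propto\frac hV ,
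\end{equation}
where $u^\nu$ is the four-velocity. The choice $V^2=2Mr(r^2+a^2)$ gives
$h=1$, and describes marginally bound dust with no angular
momentum~\cite{Doran}. The choice $V=2Mr_+$, for $a<M$ and $r>r_-$, is the
stiff fluid solution of Petrich, Shapiro and Teukolsky~\cite{PST} for a
hole at rest. Both are smooth on the event horizon.

In both cases $hu^r=-V/\rho^2$ and $u^\theta=0$. Eqs.~(\ref{transf})
and~(\ref{derivs}) then give
\begin{equation}
hu^R=-\frac{VP_r}{\rho^2(3R^2+a^2)},\qquad
hu^\Theta=-\frac{2a^2rV\cos\theta\sin^4\theta}{3\rho^6\sin^3\Theta},\qquad
u^T=\frac{1}{hN^2}+fu^R,\qquad u^\Phi=\omega u^T .
\end{equation}
The Eulerian azimuthal velocity $v^\Phi$ vanishes identically.

A principal benefit of horizon adapted coordinates is a moderate Lorentz
factor at the horizon. We verify that it is retained at all spins, for the
dust flow in the system~(\ref{PGmember}). On the horizon $A=0$, $Z=1$ and
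$\alpha^2=\Psi b^2/(G+E)$. The condition $u_T=-1$ gives $u^R=-1/(\Psi b)$.
The normalization of the four-velocity then yields
\begin{equation}
W=\alpha u^T=\frac12\left(\frac1\alpha+\alpha m^2\right),\qquad
m^2=1+\gamma_{\Theta\Theta}(u^\Theta)^2
=1+\frac{16M^2a^4\mu^2(1-\mu^2)}{\rho^2P_r^2}.
\label{W}
\end{equation}

Choose units with $r_+=1$, so that $a\le1$ and $2M=1/b=1+a^2$, and put
$z=a^2\mu^2$. On the horizon
\begin{equation}
P_r=3+a^2+z(1-a^2)\ge2(1+a^2),\qquad
1\le\sigma^{-1}=\frac{P_r}{3+a^2}\le\frac{13}{12}.
\end{equation}
The first inequality gives $m^2\le5/4$. Dropping the last, non-positive
term of Eq.~(\ref{Ereg}), we also find
\begin{equation}
E\le\frac{z}{P_r^2}\left[15+a^2+2z+z(1-a^2)\frac{3-a^2}{3+a^2}\right]
\le\frac{z\,(15+4a^2-a^4)}{P_r^2}\le\frac92\,z\,b^2 .
\end{equation}
Since $\alpha^2=\sigma(1+z)/(1+E/b^2)$ and $0\le z\le1$, it follows that
$1/3<\alpha^2\le2$. The function $(1/\alpha+5\alpha/4)/2$ is convex, and is
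smaller than $5/4$ at both ends of this range. Hence {\em $W<5/4$ on the
whole horizon, for every spin}. The dust crosses it with an Eulerian speed
below $3/5$.

\section{Conclusions}

We have shown that a rotating black hole admits horizon adapted coordinates
with a diagonal three-metric, and with the same functional freedom as a
non-rotating one. The coordinates are explicit, exist for all $0<a\le M$,
and extend from infinity to inside the event horizon. The family contains
every stationary, axisymmetric, horizon regular slicing whose three-metric
can be diagonalized with the axial symmetry manifest. Its four-metric has
the least possible number of off-diagonal components, and neither a
constant lapse nor conformal flatness can be imposed in addition. Our
argument against conformal flatness does not address slices without axial
symmetry.

There is a price for the diagonal form. The metric coefficients are
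explicit in $r$ and $\theta$, so that on a grid in $R$ and $\Theta$ the
algebraic equations~(\ref{RTheta}) must be inverted. The solution is
unique, and is needed only once for each point of a meridional plane. We
have performed no simulations. Whether the orthogonal grid improves on
Kerr-Schild coordinates in accuracy or cost remains to be measured.

\appendix

\section{Algebraic identities}
\label{app:algebra}

To derive Eq.~(\ref{mono}), put $e=P_0'(r)=3r^2+a^2$ and
$y=P-P_0(r)=a^2c\Delta/r$. From~(\ref{Q}),
\begin{equation}
\Delta^2Q=\left[\Delta e+\frac{(r^2-a^2)\,y}{r}\right]^2
+4\Delta y\left(\frac{a^2\Delta}{r}-y\right).
\end{equation}
Hence $L=L_0+L_1y+L_2y^2$, with
\begin{equation}
L_0=\frac{\Delta^2e^2}{r},\qquad
L_1=\frac{2\Delta\,[e(r^2-a^2)+2a^2\Delta]}{r^2},\qquad
L_2=\frac{(r^2-a^2)^2-4r^2\Delta}{r^3}.
\end{equation}
At fixed $P$ we have $dy/dr=-e$, so that
\begin{equation}
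\left.\frac{\partial L}{\partial r}\right|_P
=(L_0'-eL_1)+(L_1'-2eL_2)\,y+L_2'\,y^2 .
\end{equation}
With $r\Delta'=\Delta+r^2-a^2$, the three coefficients reduce to
\begin{equation}
L_0'-eL_1=\frac{3\Delta^2e\,(5r^2-a^2)}{r^2},\quad
L_1'-2eL_2=\frac{6\Delta(7r^4+2a^2r^2-a^4)}{r^3},\quad
L_2'=-\frac{3(r^2-a^2)^2}{r^4}.
\end{equation}
Inserting $y=a^2c\Delta/r$ gives $\partial L/\partial r|_P=3\Delta^2B/r^6$,
with $B$ as in~(\ref{B}). Along the sphere $dr/dc=-a^2\Delta/(rP_r)$, and
Eq.~(\ref{mono}) follows.

To remove the apparent singularity of $E$ in~(\ref{coeffs}), we use three
consequences of~(\ref{delta}):
\begin{equation}
w=e+\delta\Delta(R+2r),\qquad 3R^2+a^2=w+\delta\Delta(2R+r),\qquad
R+r-2M=\delta\Delta+\frac{\Delta+r^2-a^2}{r}.
\end{equation}
Together with~(\ref{sigma}) and $\delta w=a^2\mu^2/r$, they give
\begin{equation}
\frac{3R^2+a^2}{\sigma}=P_r+\delta\Delta J,\qquad
J=R+2r+w\left(\delta+\frac1r\right)+\frac{2R+r}{\sigma}.
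\end{equation}
We substitute this in
$E=R\,[r(3R^2+a^2)^2\sigma^{-2}-RQ]/(\Delta_RQ)$ and use
$R=r+\delta\Delta$. The result is
\begin{equation}
E=\frac{R\sigma}{Q}\left[r\delta J\,(2P_r+\delta\Delta J)-\delta P_r^2
-\frac{4a^4R\,\mu^2(1-\mu^2)}{r^2}\right],
\label{Ereg}
\end{equation}
which can be evaluated directly on the horizons.

\section{Other rotating black holes}
\label{app:general}

The existence of diagonal horizon adapted coordinates does not depend on
the field equations. Let $(v,x,\theta,\psi)$ be smooth coordinates on
$\mathbb R\times(x_0,\infty)\times S^2$, with $x_0<0$, in which the metric
is independent of $v$ and $\psi$. We assume the standard structure of a
circular black hole with a non-degenerate horizon at $x=0$:

(a) For $x\ne0$ the metric is $-N^2dt^2+X(d\phi-\omega\,dt)^2+q$, with $q$
a metric on the $(x,\theta)$ plane. For $x>0$, both $N^2$ and $q$ are
positive.

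(b) For constants $\kappa>0$ and $\Omega_H$, the three functions
$\omega$, $t-v+(2\kappa)^{-1}\ln|x|$ and
$\phi-\psi+\Omega_H(2\kappa)^{-1}\ln|x|$ are smooth functions of $(x,\mu)$.

(c) At $x=0$ we have $\omega=\Omega_H$, and $\nabla x$ is a positive
multiple of $\partial_v+\Omega_H\partial_\psi$.

{\em If $d\omega\ne0$ on the horizon, there is a horizon adapted system with
diagonal three-metric that covers the exterior, the horizon and a layer
inside it.}

To see this, choose the sign in $\zeta=\pm(\omega-\Omega_H)$ so that
$\zeta/x$ is smooth and positive near the horizon. Then
$T_0=t+(2\kappa)^{-1}\ln|\zeta|$ differs from $v$ by a smooth function of
$(x,\mu)$. On the horizon, (c) gives $|\nabla\zeta|^2=0$ and
$\nabla\zeta\cdot\nabla T_0>0$. For a constant $C$ we thus have there
\begin{equation}
|\nabla(T_0-C\zeta)|^2=|\nabla T_0|^2-2C\,\nabla\zeta\cdot\nabla T_0 .
\end{equation}
By compactness of the sphere, this is negative for large $C$. The gradient
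of $T_0-C\zeta$ is then timelike in some layer $|\zeta|<\epsilon$ around
the horizon.

Let $\chi(\zeta)$ be a smooth function with values in $[0,1]$, equal to one
for $\zeta<\epsilon/3$ and to zero for $\zeta>2\epsilon/3$. Define
\begin{equation}
dT=dt+f\,d\zeta,\qquad d\Phi=d\phi+\omega f\,d\zeta,\qquad
f=\chi(\zeta)\left(\frac{1}{2\kappa\zeta}-C\right),
\end{equation}
with $f=0$ in the exterior beyond the layer. Both forms are closed, and by
(b) the functions $T-v$ and $\Phi-\psi$ are smooth. For $x>0$ we have
$|\nabla T|^2=-N^{-2}+f^2|\nabla\zeta|^2$, which the cutoff can only
decrease. So the slices are spacelike.

Since $d\Phi-\omega\,dT=d\phi-\omega\,dt$, the three-metric has no mixed
components involving $\Phi$. Finally, we carry the polar angle off the
horizon along the curves in each slice that are orthogonal to the spheres
$x=\mbox{const}$. These curves have constant $\Phi$, and the resulting
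three-metric is diagonal.

For the rotating, non-extremal Kerr-Newman metric, (a)--(c) hold with
$x=r-r_+$, and
$\omega=a(r^2+a^2-\Delta)/[(r^2+a^2)^2-a^2\Delta\sin^2\theta]$, where
$\Delta$ now includes the charge. On the horizon
\begin{equation}
\partial_r\ln\omega=-\frac{1}{r^2+a^2}
\left(2r+\frac{\rho^2\Delta'}{r^2+a^2}\right)<0 ,
\end{equation}
so the result applies to all these black holes.

\end{document}
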